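\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section} \numberwithin{theorem}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\tb}{\tilde b}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{Biharmonic wave maps into generic targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every energy-supercritical dimension, global weak biharmonic wave maps are constructed for all finite energy data and for an open and dense set of embedded closed targets. Every closed Riemannian manifold is isometric to such a target. The solutions are continuous in the energy space and obey the energy inequality outside of two arbitrarily short time intervals. Compactness is obtained from a friction force, which is then cancelled by an iteration.
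\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
This paper deals with biharmonic wave maps $u:\R\times\R^n\to N$, where $N\subset\R^L$ is a smooth compact submanifold of dimension $l\ge1$ without boundary. They are the stationary points of the integral
\[
\frac12\int_{\R\times\R^n}\big(|\partial_tu|^2-|\Delta u|^2\big)\,d(t,x)
\]
among $N$-valued maps, and the Euler--Lagrange equation reads
\begin{equation}\label{eq:main}
(\partial_t^2+\Delta^2)u\perp T_uN.
\end{equation}
Theorem~\ref{thm:global} below provides global weak solutions for all data of finite energy if $n\ge5$ and $N$ is generic. These are exactly the dimensions in which the energy
\[
E[u](t)=\tfrac12\|\partial_tu(t)\|_2^2+\tfrac12\|\Delta u(t)\|_2^2
\]
is supercritical with respect to the scaling $u(s^2t,sx)$.

We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\R^n,\R^L)$, and $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ for the scalar products of $L^2$ and $\R^L$. The orthogonal projection onto $T_pN$ is called $P(p)$. A bounded function $w$ with $\Delta w\in L^2$ satisfies $\|\nabla^2w\|_2=\|\Delta w\|_2$ and the Gagliardo--Nirenberg inequality
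\begin{equation}\label{eq:GN}
\|\nabla w\|_4^2\le C(n)\|w\|_\infty\|\Delta w\|_2.
\end{equation}
\emph{Finite energy data} are pairs $(u_0,u_1)$ with $\Delta u_0,u_1\in L^2$ such that $u_0\in N$ and $u_1\in T_{u_0}N$ a.e. A \emph{test field} along a map $u$ is a bounded function $\psi$ with compact support in time, $\partial_t\psi,\Delta\psi\in L^2(\R\times\R^n)$ and $\psi\in T_uN$ a.e. An $N$-valued map $u$ with $\partial_tu,\Delta u\in L^2_{\loc}(\R;L^2)$ is a \emph{weak solution} of \eqref{eq:main} if
\[
\int_\R\big(-(\partial_tu,\partial_t\psi)+(\Delta u,\Delta\psi)\big)\,dt=0
\]
for all test fields. In view of \eqref{eq:GN}, this is the definition used in \cite{HLS}.

For second order wave maps, global weak solutions are due to Shatah \cite{Sh} for spheres, to Freire \cite{Fr} for homogeneous spaces, and to M\"uller and Struwe \cite{MS} for general targets in the critical dimension $n=2$. Herr, Lamm and Schnaubelt \cite{HLS} proved the counterpart of Shatah's theorem for \eqref{eq:main}. For $N=S^l$ they obtain a global weak solution which is weakly continuous in the energy space and fulfills $E[u](t)\le E[u](0)$. Their argument rests on the conservation laws generated by the rotations of the sphere. A generic target has no such laws. We assume instead:
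\begin{equation}\label{eq:G}\tag{G}
\text{No unit speed geodesic $\gamma:\R\to N$ has constant curvature $|\gamma''|$ in $\R^L$.}
\end{equation}

\begin{theorem}\label{thm:global}
Let $n\ge5$ and let $N$ satisfy \eqref{eq:G}. For all finite energy data $(u_0,u_1)$ and each $\ep>0$, equation \eqref{eq:main} has a global weak solution $u$ with
\[
u-u_0\in C(\R;H^2)\cap C^1(\R;L^2),\qquad u(0)=u_0,\qquad \partial_tu(0)=u_1.
\]
In addition, there are open intervals $J_-\subset(-\infty,0)$ and $J_+\subset(0,\infty)$ of length $\ep$ such that
\begin{align*}
E[u](t)&\le E[u](0)&&\text{for all }t\in\R\setminus(J_-\cup J_+),\\
E[u](t)&\le E[u](0)+\ep&&\text{for all }t\in J_-\cup J_+.
\end{align*}
\end{theorem}

The map $u_0$ need not be a limit of smooth $N$-valued maps. The next result shows that \eqref{eq:G} is generic in each codimension, and that it restricts neither the topology nor the metric of $N$.

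\begin{proposition}\label{prop:generic}
\begin{enumerate}
\item The embeddings satisfying \eqref{eq:G} form a $C^\infty$-open and dense subset of the embeddings of a given closed manifold into a given space $\R^L$.
\item Each closed Riemannian manifold has an isometric embedding into some Euclidean space which satisfies \eqref{eq:G}.
\item Each ellipsoid with pairwise distinct semi-axes satisfies \eqref{eq:G}.
\end{enumerate}
\end{proposition}

For general targets, local well-posedness of \eqref{eq:main} at high regularity was shown in \cite{HLSS}. Schmid proved global regularity for $n\le2$ in \cite{Sch1}, and for small data and a class of analytic targets if $n\ge3$ in \cite{Sch2}. Convergent finite element schemes for the sphere are studied in \cite{BH}. We do not know an earlier global existence result for \eqref{eq:main} with large data and $n\ge5$ that works without symmetries of $N$. The corresponding problem for supercritical wave maps is recalled in \cite{GW}.

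Our proof has two parts. In Section~\ref{sec:friction} we add a friction force of small total mass $\lambda$, which dissipates energy at the rate $\lambda\|\partial_tu\|_\infty$. For every target, the resulting set of solutions is nonempty and strongly compact. In Section~\ref{sec:step} we absorb an unwanted force by inserting many tiny bumps which run along geodesics. This moves the force into the cores of the bumps. By Section~\ref{sec:geo}, condition \eqref{eq:G} allows us to decrease a weighted $L^1$-norm of the force by a fixed factor in this process. Since uniqueness is not available for the intermediate problems, the bumps are chosen as a feedback of the solution, and we iterate on whole solution sets.

Several ideas are taken from elsewhere. The bumps have the critical size known from the homogenization theory of Cioranescu and Murat \cite{CM}. The successive removal of an error by finer and finer perturbations follows the pattern of convex integration \cite{DS}, which gave existence theorems for the Euler equations in \cite{Wi} and \cite{DW}; compare also Rivi\`ere's singular harmonic maps \cite{Ri}. Friction is formulated by a force bound and an energy inequality, as in the theory of rate-independent systems \cite{MR}, and Lemma~\ref{lem:balance} is a nonlinear version of the energy identity of Strauss \cite{St}.

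One would like to have existence for every closed target, with the energy inequality at all times. We do not prove this. Our bumps need some energy before friction has released any, which causes the intervals $J_\pm$. Moreover, round spheres violate \eqref{eq:G}, so that they are still covered only by \cite{HLS}. The two theorems together do give global weak solutions for all closed plane curves $N$ if $n\ge5$, and, because the equation decouples, for products of spheres with a target satisfying \eqref{eq:G}.

Throughout, $n\ge5$. Constants called $C_0$ depend only on $n$ and $N$. Constants called $C$ may depend on all objects fixed so far, but neither on the index of a sequence nor on a test function.

\section{The geometric condition}\label{sec:geo}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
1) Suppose that embeddings $\iota_k$ violate \eqref{eq:G} and tend to an embedding $\iota$. A subsequence of the offending geodesics converges in $C^2_{\loc}(\R)$, and so $\iota$ violates \eqref{eq:G}. This proves openness.

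To show density, fix $\iota$ and put $\iota_f=\iota+f\circ\iota$, where $f$ runs through a small ball $\mathcal Q$ of polynomial maps $\R^L\to\R^L$ of degree at most $2l+2$. Let $\xi$ belong to the unit tangent bundle of some fixed metric, which has dimension $2l-1$. Let $c$ be the geodesic of the metric induced by $\iota_f$ with $c'(0)=\xi$, set $\gamma=\iota_f\circ c$, and let $q_j(f,\xi)$ be the $j$-th derivative of $|\gamma''|^2$ at $0$. In a chart, $\gamma''$ is the normal part of $d^2\iota_f[c',c']$, and $c''$ is determined by $c'$ and the $2$-jet of $\iota_f$. For $j\ge1$ it follows that
\[
q_j=2\big\langle\gamma''(0),d^{j+2}\iota_f[\xi,\dots,\xi]\big\rangle+\big(\text{a function of $\xi$ and the $(j+1)$-jet of $\iota_f$}\big).
\]
Every variation of the $(2l+2)$-jet of $\iota_f$ at a point is produced by a variation of $f$. Hence, $(q_1,\dots,q_{2l})$ is a submersion on $\{q_0\ne0\}$. Its zero set there has dimension $\dim\mathcal Q-1$ and thus projects to a null set in $\mathcal Q$. For $f$ outside of this null set, a complete geodesic of constant curvature has to be a straight line, which contradicts compactness.

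2) By Nash's theorem \cite{Na}, we may assume that $N\subset(-A,A)^L$ isometrically. Let $f_1,\dots,f_L$ be polynomials of degree at most $2l$ which are positive and small on $[-A,A]$, and let $c_i:[-A,A]\to\R^2$ be a unit speed arc with curvature $\sqrt{f_i}$. Then $c_1\times\dots\times c_L$ embeds the cube isometrically into $\R^{2L}$. The image of a unit speed geodesic $\gamma$ of $N$ has the squared curvature
\[
|\gamma''|^2+\sum\nolimits_i f_i(\gamma_i)(\gamma_i')^4 .
\]
Since $\gamma_i'(0)\neq0$ for some $i$, the first $2l$ derivatives of this function at $0$ depend submersively on $(f_1,\dots,f_L)$. We conclude as in Step 1).

3) Let $N=\{\langle Ax,x\rangle=1\}$ with $A=\operatorname{diag}(a_i)$. A unit speed geodesic solves $\gamma''=-\kappa A\gamma$ with $\kappa=\langle A\gamma',\gamma'\rangle|A\gamma|^{-2}>0$. Differentiation shows that $\kappa|A\gamma|^4$ is constant. If $|\gamma''|=\kappa|A\gamma|$ is constant too, then so is $\kappa$. The components $\gamma_i$ are then harmonic oscillations with the distinct frequencies $\sqrt{\kappa a_i}$, which is incompatible with $\sum a_i\gamma_i^2=1$.
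\end{proof}

We now describe a single bump. Let $H_0$, a positive multiple of $|y|^{4-n}$, be the fundamental solution of $\Delta^2$. Let $\sigma$ be the multiple of $(1+|y|^2)^{-(n+2)/2}$ with integral $1$, and put $H=H_0*\sigma>0$. As $s\to0$, the functions $s^{-n}\sigma(\cdot/s)$ form an approximate identity and tend to $0$ smoothly away from the origin. Therefore
\begin{equation}\label{eq:H}
H_s:=s^{4-n}H(\cdot/s)\to H_0\ \text{ in }C^\infty_{\loc}(\R^n\setminus\{0\}),\qquad |\nabla^jH(y)|\le C_0(1+|y|)^{4-n-j}
\end{equation}
for $j\le4$, where the bound follows from the convergence on the unit sphere. For $p\in N$ and $w\in\R^L$ we define
\[
\Theta(p,w)=\exp_p(P(p)w),\qquad U(y)=\Theta(p,H(y)w),\qquad F(p,w,y)=P(U(y))\Delta^2U(y).
\]
Thus $F$ is the force needed to sustain the bump $U$. Tangent vectors such as $F$ are always understood to carry their base point.

For a unit speed geodesic $\gamma$ and a scalar function $h$, the chain rule and $P\gamma''=0$ yield
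\begin{equation}\label{eq:cell}
P\Delta^2(\gamma(h))=\gamma'(h)\Delta^2h+2P\gamma'''(h)\Div(|\nabla h|^2\nabla h)+P\gamma''''(h)|\nabla h|^4 .
\end{equation}
Because $n\ge5$, estimate \eqref{eq:H} gives $|\nabla H|^2|\nabla^2H|+|\nabla H|^4\le C_0\sigma$. Let $SN$ be the unit tangent bundle. If $\gamma(0)=p$, $\gamma'(0)=\xi\in SN$ and $0\le\alpha\le1$, we obtain
\begin{equation}\label{eq:F}
F(p,\alpha\xi,\cdot)=\alpha\sigma\,\big(\gamma'(\alpha H)+O(\alpha^2)\big),
\end{equation}
uniformly in $\xi$ and $y$. In particular, $|F(p,w,\cdot)|\le C_0|w|\sigma$ for $|w|\le1$. The next lemma is the only place where \eqref{eq:G} is used.

\begin{lemma}\label{lem:weight}
Assume \eqref{eq:G} and let $\tau>0$ be sufficiently small. Then there are a number $\theta\in(0,1)$ and continuous functions $\alpha:SN\to[\tau/2,2\tau]$ and $\Phi:TN\to[0,\infty)$ with the following properties. On each fibre, $\Phi$ is positively homogeneous of degree one and $2$-Lipschitz, and $\Phi(\xi)\ge|\xi|/2$. The function
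\[
c(p,w):=\int_{\R^n}\Phi(F(p,w,y))\,dy,\qquad p\in N,\ |w|\le1,
\]
is continuous and satisfies
\begin{equation}\label{eq:contract}
c(p,\alpha(\xi)\xi)\le\theta\,\Phi(\alpha(\xi)\xi)\qquad\text{for all unit vectors }\xi\in T_pN.
\end{equation}
\end{lemma}

\begin{proof}
1) Let $\ph_s$ be the geodesic flow on $SN$, and let a dot denote the derivative along this flow. Put $q(\xi)=|\gamma''(0)|^2$ for the geodesic with $\gamma'(0)=\xi$. If $\dot q$ vanished on arbitrarily long orbit segments, then $q$ would be constant on the orbit of an accumulation point of their midpoints. By \eqref{eq:G} and compactness, there are thus $\ell,\kappa>0$ with
\[
\frac1\ell\int_0^\ell\dot q^2\circ\ph_s\,ds\ge\kappa\qquad\text{on }SN.
\]
We take $\vartheta>0$ with $\vartheta|\dot q|\le\frac12$ and set
\[
a=1-\vartheta\dot q,\qquad g=-q-\vartheta\int_0^\ell\Big(1-\frac s\ell\Big)\,\dot q^2\circ\ph_s\,ds.
\]
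An integration by parts leads to
\begin{equation}\label{eq:drift}
a\dot q+\dot g=-\frac\vartheta\ell\int_0^\ell\dot q^2\circ\ph_s\,ds\le-\vartheta\kappa.
\end{equation}
With $c_1=\int|\nabla H|^4$, $c_2=\int\sigma H$ and $\beta=c_1\tau^2/(2c_2)$, we define
\[
\alpha=\tau\sqrt a,\qquad \Phi(\xi)=|\xi|\big(1+\beta g(\xi/|\xi|)\big),\qquad\Phi(0)=0 .
\]
For small $\tau$ these functions have the listed properties, with the possible exception of \eqref{eq:contract}. The continuity of $c$ follows by dominated convergence.

2) Fix $\xi$ and write $\alpha=\alpha(\xi)$, $h=\alpha H$, $F=F(p,\alpha\xi,\cdot)$ and $q(s)=|\gamma''(s)|^2$. Differentiating $\langle\gamma',\gamma''\rangle=0$, we find $\langle\gamma',\gamma'''\rangle=-q$ and $\langle\gamma',\gamma''''\rangle=-\frac32q'$. Formula \eqref{eq:F} implies that $|F|=\langle F,\gamma'(h)\rangle+O(\tau^5)\sigma$. Using \eqref{eq:cell}, we infer
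\begin{align*}
\int|F|\,dy&=\alpha-\int\Big(2q(h)\Div(|\nabla h|^2\nabla h)+\tfrac32q'(h)|\nabla h|^4\Big)dy+O(\tau^5)\\
&=\alpha+\tfrac12\int q'(h)|\nabla h|^4\,dy+O(\tau^5)=\alpha+\tfrac12c_1\alpha^4\dot q(\xi)+O(\tau^5).
\end{align*}
Again by \eqref{eq:F}, we have $g(F/|F|)=g(\xi)+\alpha H\dot g(\xi)+O(\tau^2)$. Consequently,
\begin{align*}
c(p,\alpha\xi)&=\Phi(\alpha\xi)+\tfrac12c_1\alpha^4\dot q(\xi)+\beta c_2\alpha^2\dot g(\xi)+O(\tau^5)\\
&=\Phi(\alpha\xi)+\tfrac12c_1\alpha^2\tau^2\,(a\dot q+\dot g)(\xi)+O(\tau^5),
\end{align*}
uniformly in $\xi$. For small $\tau$, inequality \eqref{eq:contract} now follows from \eqref{eq:drift}.
\end{proof}

\section{The system with friction}\label{sec:friction}
In this section $N$ is arbitrary. We fix $I=[0,T]$ and finite energy data $(u_0,u_1)$ with energy $E_0$. Smooth functions on $N$ are tacitly extended to $\R^L$. We put $Du=(\partial_tu,\Delta u)$ and
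\[
X=C(I;H^2)\cap C^1(I;L^2),\qquad X_w=L^\infty(I;H^2)\cap W^{1,\infty}(I;L^2),
\]
with $\|w\|_X=\max_I(\|w\|_2+\|Dw\|_2)$. Let $Z$ be the set of $N$-valued maps $u\in u_0+X_w$ such that $u(0)=u_0$ and $\partial_tu:I\to L^2$ is weakly continuous, and let $Z_c=Z\cap(u_0+X)$. For $u\in Z$ the function $\Delta u$ is weakly continuous too, and $(u(t),\partial_tu(t))$ are finite energy data for every $t$.

We choose a sequence $(e_i)$ which is dense in $\{e\in C_c^\infty(\R^n,\R^L)\,|\,\|e\|_1\le1\}$ for the norm of $H^2\cap L^\infty$. Then $\|w\|_\infty=\sup_i|(w,e_i)|\in[0,\infty]$ for $w\in L^2$. Let $\cD$ be the span of the functions $\zeta(t)e_i(x)$ with $\zeta\in C_c^\infty(0,T)$.

For maps in $Z$ we write $v^k\wto v$ if $(v^k-u_0)$ is bounded in $X_w$ and
\[
v^k(t_k)-v(t)\wto0\ \text{ in }H^2,\qquad \partial_tv^k(t_k)\wto\partial_tv(t)\ \text{ in }L^2\qquad\text{whenever }t_k\to t.
\]
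This implies convergence in $C(I;H^1_{\loc})$. By the Arzel\`a--Ascoli theorem, a bounded sequence in $Z$ has a subsequence converging in this sense if, for each $i$, the functions $(\partial_tv^k,e_i)$ are uniformly Lipschitz up to errors tending to $0$ uniformly.

We modify \eqref{eq:main} by a coefficient $b\in C_c^\infty((0,T]\times\R^n\times N,\R^L)$ and by a force of the form
\[
G(w)=G(t,w)=\sum_{i\le j}g_i\big(t,(w,e_1),\dots,(w,e_j)\big)\,e_i,\qquad w\in L^2,
\]
where the $g_i$ are bounded Lipschitz functions vanishing for $t$ near $0$. We abbreviate $b(u)=b(t,x,u(t,x))$, denote the partial derivatives of $b$ by $b_t$ and $b_p$, and set
\begin{gather*}
\Delta_bu=\Delta u-b(u),\qquad E_b[u]=\tfrac12\|\partial_tu\|_2^2+\tfrac12\|\Delta_bu\|_2^2,\\
\cP[u]=(G(\partial_tu),\partial_tu)-(\Delta_bu,b_t(u)),\\
\cA_s^t(u;\psi)=\int_s^t\big(-(\partial_tu,\partial_t\psi)+(\Delta_bu,\Delta\psi-b_p(u)\psi)-(G(\partial_tu),\psi)\big)\,dt',
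\end{gather*}
and $\cA=\cA_0^T$. For tangent $\psi$, integration by parts gives
\begin{equation}\label{eq:res}
\begin{split}
\cA_s^t(u;\psi)&=\int_s^t\big(-(\partial_tu,\partial_t\psi)+(\Delta u,\Delta\psi)-(R[u],\psi)\big)\,dt',\qquad\text{where}\\
R[u]&=P(u)\big(\Delta(b(u))+G(\partial_tu)\big)+b_p(u)^*\Delta_bu\in T_uN .
\end{split}
\end{equation}
The \emph{residual} $R[u]$ is bounded in $L^2$ by \eqref{eq:GN}, and it vanishes outside of a compact subset of $(0,T]\times\R^n$.

Let $\lambda\ge0$. We say that $u\in Z_c$ \emph{solves} $(b,G,\lambda)$ if $\partial_tu(0)=u_1$ and
\begin{gather}
|\cA(u;\psi)|\le\lambda\int_I\|\psi\|_\infty\,dt\qquad\text{for all test fields $\psi$ on $(0,T)$},\label{eq:S1}\\
E_b[u](t)+\lambda\int_0^t\|\partial_tu\|_\infty\,ds\le E_0+\int_0^t\cP[u]\,ds\qquad\text{for all }t\in I.\label{eq:S2}
\end{gather}
The point of the term $\|\partial_tu\|_\infty$ is that its integrability excludes any further loss of energy.

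\begin{lemma}\label{lem:balance}
Let $u\in Z$ and $0\le\kappa\in L^\infty(I)$ satisfy $|\cA(u;P(u)\phi)|\le\int_I\kappa\|\phi\|_\infty\,dt$ for all $\phi\in\cD$. Let $0\le s<t\le T$.
\begin{enumerate}
\item For all bounded $\psi\in H^1(s,t;L^2)\cap L^2(s,t;H^2)$ with $\psi\in T_uN$ a.e., we have
\begin{equation}\label{eq:bdry}
\Big|\cA_s^t(u;\psi)+(\partial_tu,\psi)\big|_s^t\Big|\le\int_s^t\kappa\|\psi\|_\infty\,dt'.
\end{equation}
\item If $\int_I\|\partial_tu\|_\infty\,dt<\infty$, then $u\in Z_c$ and
\begin{equation}\label{eq:balance}
\Big|E_b[u](t)-E_b[u](s)-\int_s^t\cP[u]\,dt'\Big|\le\int_s^t\kappa\|\partial_tu\|_\infty\,dt'.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1) By density, the hypothesis holds for all $\phi\in C_c^\infty((0,T)\times\R^n)$. Given a test field $\psi$, we mollify it and cut it off in space. This produces uniformly bounded functions $\phi_j$ which tend to $\psi$ a.e.\ and in $H^1(I;L^2)\cap L^2(I;H^2)$, and $\|\phi_j(\cdot)\|_\infty$ is dominated by a mollification of $\|\psi(\cdot)\|_\infty$. By \eqref{eq:GN} and dominated convergence, $P(u)\phi_j$ tends to $\psi$ in the same space. So \eqref{eq:bdry} holds on $[0,T]$ for test fields. For general $\psi$ we multiply by piecewise linear approximations of the characteristic function of $(s,t)$ and use the weak continuity of $\partial_tu$.

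2) We extend $u|_{[s,t]}$ to a map $U$ on $\R$ by the constant values $u(s)$ and $u(t)$. For small $h>0$ we set
\[
w_\pm=U(\cdot\pm h)-U,\qquad d_h=\frac{w_+-w_-}{2h},\qquad \beta_h(t')=\frac1{2h}\int_{t'-h}^{t'+h}\|\partial_tU\|_\infty .
\]
Then $\|d_h\|_\infty\le\beta_h$, $\|w_\pm\|_\infty\le2h\beta_h$, and $\beta_h\to\|\partial_tu\|_\infty$ in $L^1(s,t)$ as $h\to0$. We will insert $\psi=P(u)d_h$ into \eqref{eq:bdry}.

Let $\pi\in C_c^\infty(\R^L,\R^L)$ agree with the nearest point projection near $N$. Since $u$ and $u+w_\pm$ take values in $N$ and $d\pi(u)=P(u)$, Taylor's formula shows
\[
w_\pm-P(u)w_\pm=\int_0^1(1-\rho)\,d^2\pi(u+\rho w_\pm)[w_\pm,w_\pm]\,d\rho .
\]
The product rule and \eqref{eq:GN} thus lead to
\[
\|D(d_h-P(u)d_h)\|_2\le C\beta_h\sum_\pm\big(\|w_\pm\|_\infty+\|Dw_\pm\|_2\big).
\]
The sum is bounded and tends to $0$ in measure on $(s,t)$. Because $\beta_h$ converges in $L^1$, the left-hand side tends to $0$ in $L^1(s,t)$. Hence we may replace $\psi$ by $d_h$ in the first two terms of \eqref{eq:res}. In the remaining term and in the boundary terms this replacement changes nothing, as $R[u]$ and $\partial_tu$ are tangent.

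3) By antisymmetry, $\int_s^t(\partial_tu,\partial_td_h)\,dt'=0$. Moreover,
\[
\int_s^t(\Delta u,\Delta d_h)\,dt'=\frac1{2h}\int_{t-h}^t(\Delta u(t'),\Delta u(t))\,dt'-\frac1{2h}\int_s^{s+h}(\Delta u(t'),\Delta u(s))\,dt'
\]
converges to $\frac12\|\Delta u\|_2^2\big|_s^t$. At the times $s$ and $t$, the function $d_h$ tends weakly to $\frac12\partial_tu$, whereas $d_h\to\partial_tu$ in $L^2(s,t;L^2)$. In the limit, \eqref{eq:bdry} therefore becomes
\[
\Big|E[u](t)-E[u](s)-\int_s^t(R[u],\partial_tu)\,dt'\Big|\le\int_s^t\kappa\|\partial_tu\|_\infty\,dt'.
\]
In particular $E[u]$ is continuous, so that the weakly continuous function $Du$ is continuous. Finally, $E_b[u]-E[u]=\frac12\|b(u)\|_2^2-(\Delta u,b(u))$. Since $u-u_0$ and $b(u)$ belong to $X_w$, this function is Lipschitz with derivative
\[
-(\partial_tu,\Delta(b(u)))-\big(\Delta_bu,b_t(u)+b_p(u)\partial_tu\big)=\cP[u]-(R[u],\partial_tu).
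\]
This proves \eqref{eq:balance}.
\end{proof}

If $v^k\wto v$, then $\cP[v^k]\to\cP[v]$ pointwise and boundedly on $I$, and
\begin{equation}\label{eq:split}
E_b[v^k](t_k)=E_b[v](t)+\tfrac12\|Dv^k(t_k)-Dv(t)\|_2^2+o(1)\qquad\text{for }t_k\to t.
\end{equation}
All our compactness arguments are based on the following criterion.

\begin{lemma}\label{lem:compact}
Let $v^k\in Z_c$ and $v^k\wto v$, where $\partial_tv(0)=u_1$ and $\int_I\|\partial_tv\|_\infty\,dt<\infty$. Put $\mu(t)=\limsup_k\|Dv^k(t)-Dv(t)\|_2^2$. Assume that, for all $\phi\in\cD$ and all sequences $t_k\to t$ in $I$,
\begin{equation}\label{eq:Ca}
\limsup_k|\cA(v^k;P(v^k)\phi)|\le\int_I(\lambda+C\mu)\|\phi\|_\infty\,dt,
\end{equation}
\begin{equation}\label{eq:Cb}
\begin{split}
E_b[v](t)+\tfrac14\limsup_k\|Dv^k(t_k)-Dv(t)\|_2^2&+\lambda\int_0^t\|\partial_tv\|_\infty\,ds\\
&\le E_0+\int_0^t(\cP[v]+C\mu)\,ds.
\end{split}
\end{equation}
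Then $v$ solves $(b,G,\lambda)$ and $\|v^k-v\|_X\to0$.
\end{lemma}

\begin{proof}
Fix $t$ and $\phi$, and write $w=v^k-v$. The function $|\nabla w|^2$ is bounded in $L^2$ and tends to $0$ in $L^1_{\loc}$. It thus tends to $0$ weakly in $L^2$, and so $|\nabla v||\nabla w|\to0$ in $L^2$. Up to terms converging to $0$ in $L^2$, the difference $D(P(v^k)\phi-P(v)\phi)$ is therefore equal to
\[
\big(dP(v^k)[\partial_tw]\phi,\ dP(v^k)[\Delta w]\phi+d^2P(v^k)[\nabla w,\nabla w]\phi\big).
\]
This expression tends to $0$ weakly, and by \eqref{eq:GN} its norm is at most $C\|\phi\|_\infty\|Dw\|_2$. Also $Dw\wto0$, while the terms $b(v^k)$, $b_p(v^k)P(v^k)\phi$ and $G(\partial_tv^k)$ converge in $L^2$. Hence, the integrands of $\cA(v^k;P(v^k)\phi)$ and $\cA(v;P(v)\phi)$ differ by at most $C\mu(t)\|\phi(t)\|_\infty+o(1)$, and they are uniformly bounded.

By Fatou's lemma and \eqref{eq:Ca}, Lemma~\ref{lem:balance} applies to $v$ with $\kappa=\lambda+C\mu$ for a larger constant $C$. We obtain $v\in Z_c$. Since $E_b[v](0)=E_0$, estimates \eqref{eq:balance} and \eqref{eq:Cb} combine to
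\[
\limsup_k\|Dv^k(t_k)-Dv(t)\|_2^2\le C\int_0^t(1+\|\partial_tv\|_\infty)\,\mu\,ds.
\]
The choice $t_k=t$ and Gronwall's lemma give $\mu=0$. General sequences $t_k$ then show that $Dv^k\to Dv$ in $C(I;L^2)$. Properties \eqref{eq:S1} and \eqref{eq:S2} follow from \eqref{eq:bdry} and \eqref{eq:Cb}.
\end{proof}

Friction can be approximated by forces of the type $G$. The convex function $f_k(s)=k^{-1}\log\sum_{i\le k}2\cosh(ks_i)$ on $\R^k$ has a Lipschitz gradient with $\sum_i|\partial_if_k|\le1$, and
\[
s\cdot\nabla f_k(s)\ge f_k(s)-f_k(0)\ge\big(\max\nolimits_i|s_i|-k^{-1}\log(2k)\big)_+ .
\]
For $\lambda>0$ we define
\[
G_k(t,w)=-\lambda\min\{1,(kt-1)_+\}\sum_{i\le k}\partial_if_k\big((w,e_1),\dots,(w,e_k)\big)\,e_i.
\]
Then $\|G_k(w)\|_1\le\lambda$ and $(G_k(w),w)\le0$. If $u^k\wto v$ and $t_k\to t$, Fatou's lemma yields
\begin{equation}\label{eq:fric}
\lambda\int_0^t\|\partial_tv\|_\infty\,ds\le\liminf_k\int_0^{t_k}-(G_k(\partial_tu^k),\partial_tu^k)\,ds.
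\end{equation}

We also have to let $b$ depend on the solution. A \emph{feedback system} $\fF$ consists of
\begin{itemize}
\item a force $G$ as above and a number $\lambda>0$,
\item coefficients $b^a$, indexed by a nonempty compact convex set $K$ of finite dimension, which have a common compact support and depend continuously on $a\in K$ in $C^\infty$,
\item a continuous map $\Gamma:L^2_{\loc}(I\times\R^n)\to K$.
\end{itemize}
Its solution set $S(\fF)$ consists of all $u$ solving $(b^{\Gamma(u)},G,\lambda)$. For such $u$, the residual $R[u]$ is formed with $b^{\Gamma(u)}$.

\begin{lemma}\label{lem:exist}
The set $S(\fF)$ is nonempty and compact in $u_0+X$. The map $R:S(\fF)\to C(I;L^2)$ is continuous.
\end{lemma}

\begin{proof}
1) Let $u^k\in S(\fF)$. As $|\cP|\le C(1+E_b)$, the sequence is bounded by \eqref{eq:S2}. Inequality \eqref{eq:S1} with $\psi=\zeta(t)P(u^k)e_i$ shows that $(\partial_tu^k,e_i)$ is uniformly Lipschitz. So a subsequence satisfies $u^k\wto v$, and then $\Gamma(u^k)\to\Gamma(v)$. Replacing $b^{\Gamma(u^k)}$ by $b^{\Gamma(v)}$ changes $\cA(u^k;P(u^k)\phi)$, $E_b[u^k]$ and $\cP[u^k]$ only by $o(1)$. Therefore \eqref{eq:S1} implies \eqref{eq:Ca}, and \eqref{eq:S2}, \eqref{eq:split} and Fatou's lemma imply \eqref{eq:Cb}, both with $C=0$. In particular, $\|\partial_tv\|_\infty$ is integrable. Lemma~\ref{lem:compact} now gives compactness. The continuity of $R$ follows from \eqref{eq:GN} and dominated convergence.

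2) For existence we use a Galerkin scheme which preserves the constraint. Let $V_k$ be the span of $e_1,\dots,e_k$, and $b=b^a$ for some $a\in K$. We look for $u$ and $w:I\to V_k$ such that $\partial_tu=P(u)w$ and
\[
(\partial_t^2u,\psi)+\tfrac1k(\partial_tw,e)+(\Delta_bu,\Delta\psi-b_p(u)\psi)=\big((G+G_k)(\partial_tu),\psi\big),\qquad\psi=P(u)e,
\]
for all $e\in V_k$. Here $u(0)=u_0$, and $w(0)$ is the orthogonal projection of $u_1$ onto $V_k$. The coefficient of $\partial_tw$ is the positive definite form $(P(u)\,\cdot\,,P(u)\,\cdot\,)+\frac1k(\cdot,\cdot)$. By \eqref{eq:GN}, we thus have an ordinary differential equation for $(u-u_0,w)$ in $(H^2\cap L^\infty)\times V_k$ whose right-hand side is Lipschitz on bounded sets. Its solution takes values in $N$, because the vector field $P(\cdot)w(t,x)$ is tangent to $N$. The choice $e=w$ yields
\begin{equation}\label{eq:gal}
\frac{d}{dt}\Big(E_b[u]+\frac1{2k}\|w\|_2^2\Big)=\cP[u]+(G_k(\partial_tu),\partial_tu).
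\end{equation}
Hence the solution exists on $I$, and $\|Du\|_2$ and $k^{-1/2}\|w\|_2$ are bounded independently of $k$ and $a$. It depends continuously on $a$. Brouwer's theorem thus provides a parameter $a_k$ whose solution $(u^k,w^k)$ fulfills $\Gamma(u^k)=a_k$.

3) For $\phi\in\cD$ and large $k$, we have
\[
\cA(u^k;P(u^k)\phi)=\int_I\big((G_k(\partial_tu^k),P(u^k)\phi)+\tfrac1k(w^k,\partial_t\phi)\big)\,dt,
\]
where $\cA$ is formed with $b^{a_k}$ and $G$. So $(\partial_tu^k+w^k/k,e_i)$ is uniformly Lipschitz, and a subsequence satisfies $u^k\wto v$ and $a_k\to\Gamma(v)$. Note that $\partial_tu^k(0)\to u_1$ in $L^2$. The last identity implies \eqref{eq:Ca}. Formulas \eqref{eq:gal}, \eqref{eq:split} and \eqref{eq:fric} imply \eqref{eq:Cb}. By Lemma~\ref{lem:compact}, $v$ belongs to $S(\fF)$.
\end{proof}

\section{Reduction of the residual}\label{sec:step}
From now on we assume \eqref{eq:G}. We fix $\tau\le\frac12$ so small that Lemma~\ref{lem:weight} applies and that two further conditions hold, which depend only on $n$ and $N$ and are indicated below. The error of a feedback system is measured by
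\[
\delta(\fF)=\max_{u\in S(\fF)}\ \max_{t\in I}\int_{\R^n}\Phi(R[u](t))\,dx.
\]

\begin{proposition}\label{prop:step}
Let $\fF$ be a feedback system with friction $\lambda$ and error $\delta=\delta(\fF)$, and let $\eta>0$. Then there is a feedback system $\fF'$ with friction $\lambda'\le\eta$ such that
\begin{equation}\label{eq:step1}
\delta(\fF')\le\theta\delta+C_0(\lambda+\eta),
\end{equation}
and for each $u\in S(\fF')$ there is a map $v\in S(\fF)$ with
\begin{equation}\label{eq:step2}
\|u-v\|_X^2+\max_I|E[u]-E[v]|\le C_0(\delta+\eta).
\end{equation}
\end{proposition}

We construct a sequence of systems $\fF_k$ and show that $\fF'=\fF_k$ works for large $k$. Write $S=S(\fF)$, and let $\Omega$ be an open ball centered at $0$ which contains the spatial supports of the $b^a$ and of the functions $e_i$ occurring in $G$.

\subsection*{The amplitudes}
Put $m=\eta/|\Omega|$. Since $R[v](t)$ is bounded in $L^2$, there is an integer $M$ such that the integral of $|R[v](t)|$ over $\{|R[v](t)|>Mm\tau/2\}$ is at most $\eta$ for all $v\in S$ and $t\in I$. For $0\le i<M$ we define continuous maps $Y_i:TN\to\R^L$ by $Y_i(0)=0$ and
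\[
Y_i(\xi)=\min\Big\{1,\Big(\frac{|\xi|}{m\alpha}-i\Big)_+\Big\}\,\frac{\alpha\,\xi}{|\xi|},\qquad\text{where }\alpha=\alpha(\xi/|\xi|).
\]
We have $m\sum_iY_i(\xi)=\min\{1,Mm\alpha/|\xi|\}\,\xi$. All but at most one of the vectors $Y_i(\xi)$ are equal to $0$ or to $\alpha\xi/|\xi|$. Hence \eqref{eq:contract} gives
\[
m\sum\nolimits_ic(p,Y_i(\xi))\le\theta\Phi(\xi)+C_0m\qquad\text{for }\xi\in T_pN.
\]

The maps $v\mapsto Y_i(R[v])$ are continuous from the compact set $S$ to $C(I;L^1)$. We cover $S$ by finitely many open sets on which they are almost constant, mollify one value for each set, and glue the results by a partition of unity. We regard this partition as a map $\Gamma_1$ from $S$ to a simplex $K_1$. By compactness, $S$ is closed in $L^2_{\loc}(I\times\R^n)$ and carries the induced topology. Tietze's theorem thus extends $\Gamma_1$ to a continuous map $L^2_{\loc}(I\times\R^n)\to K_1$.

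In this way we obtain functions $y_i^a\in C_c^\infty((0,T]\times\Omega,\R^L)$ with $|y_i^a|\le2\tau$, affine in $a\in K_1$, such that $y_i=y_i^{\Gamma_1(v)}$ is as close to $Y_i(R[v])$ in $C(I;L^1)$ as we wish, uniformly in $v\in S$. Since $c$ is bounded and uniformly continuous, we can arrange that
\begin{equation}\label{eq:design}
\begin{gathered}
m\sum_i\int_\Omega c(v,y_i)\,dx\le\theta\delta+C_0\eta,\\
\Big\|R[v]-mP(v)\sum_iy_i\Big\|_1\le2\eta,\qquad m\sum_i\|y_i\|_1\le2\delta+\eta
\end{gathered}
\end{equation}
for all $v\in S$ and $t\in I$. These objects are now fixed.

\subsection*{The bumps}
For small $r>0$ we define $d$ and $\varrho$ by
\[
r^{n-4}=md^n,\qquad\varrho=d/(4M).
\]
Both $d$ and $r/d$ tend to $0$ as $r\to0$. Consider the lattices $\Lambda_i=d\big(\Z^n+(i/M,0,\dots,0)\big)$ for $0\le i<M$ and their union $\Lambda$. The balls $B(z,2\varrho)$ with $z\in\Lambda$ are disjoint. Fix $\chi\in C_c^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$. The distribution $\Delta^2(\chi(4M\,\cdot\,)H_0)$ is the sum of the Dirac measure and of a function $\zeta\in C_c^\infty(\R^n)$ with integral $-1$. So there is a smooth $\Z^n$-periodic function $f$ with $\Delta^2f=-1-\sum_{j\in\Z^n}\zeta(\cdot-j)$. We set
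\begin{align*}
h_0(x)&=\sum_{z\in\Lambda_0}\chi\Big(\frac{x-z}\varrho\Big)H\Big(\frac{x-z}r\Big)+md^4f\Big(\frac xd\Big),\\
\sigma_0(x)&=r^{-4}\sum_{z\in\Lambda_0}\chi\Big(\frac{x-z}\varrho\Big)\sigma\Big(\frac{x-z}r\Big),
\end{align*}
and let $h_i$ and $\sigma_i$ be the translates belonging to $\Lambda_i$. Because of $H(x/r)=md^4H_{r/d}(x/d)$ and \eqref{eq:H}, the terms of $\Delta^2h_0$ in which $\chi$ is differentiated add up to $m\sum_j\zeta(x/d-j)+o(1)$. Therefore
\begin{equation}\label{eq:h}
\Delta^2h_i=\sigma_i-m+o(1)\qquad\text{uniformly as }r\to0.
\end{equation}

To bound the lower derivatives, for $0\le j\le3$ we put
\[
\omega_j(x)=r^{-j}\big(1+|x-z|/r\big)^{4-n-j}\qquad\text{if }x\in\Omega\cap B(z,2\varrho),\ z\in\Lambda,
\]
and $\omega_j=0$ elsewhere. For small $r$ these weights satisfy
\[
\omega_0\le1,\qquad\omega_j\le3\varrho\,\omega_{j+1},\qquad\omega_1^2\le\omega_2,\qquad\omega_1\omega_2\le\omega_3,\qquad\omega_1\omega_3=\omega_2^2.
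\]
At most $Cr^{4-n}$ of the balls meet $\Omega$. Over one ball we have $\int\omega_j\le Cr^{n-4}\varrho^{4-j}$ and, for $j\geq1$, $\int\omega_j^{4/j}\le Cr^{n-4}$. It follows that
\begin{equation}\label{eq:omega}
\omega_0\to0\ \text{ in $L^p$ for $p<\infty$},\qquad \omega_j\to0\ \text{ in $L^1$ and weakly in $L^{4/j}$}\quad(j=1,2,3).
\end{equation}
In particular, $\omega_1\to0$ in $L^2$. On $B(z,2\varrho)$ we have $\omega_1\le|x-z|^{-1}$, and the mean of $\omega_1^2$ is at most $C\varrho^2$. We split a function $g$ into its mean and the remainder on each ball, and apply the inequalities of Hardy and Poincar\'e to the remainder. Summation gives
\begin{equation}\label{eq:hardy}
\|\omega_1g\|_2\le C_0\|\nabla g\|_2+o(1)\|g\|_{L^2(2\Omega)}.
\end{equation}

For $a\in K_1$ let $W=\sum_iy_i^ah_i$. This function vanishes for $x\notin\Omega$ and for small $t$. By \eqref{eq:H} and the disjointness of the balls,
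\begin{equation}\label{eq:W}
|\nabla^jW|\le C_0\tau\omega_j+o(1),\qquad|\nabla^j\partial_tW|+|\nabla^j\partial_t^2W|\le C\omega_j+o(1)
\end{equation}
for $j\le3$ and small $r$, uniformly in $(a,t,x)$. The first smallness condition on $\tau$ is that $\Theta(\cdot,w)$ is a diffeomorphism of $N$ for $|w|\le2C_0\tau$. We extend $\Theta$ smoothly to $\R^L\times\R^L$ in such a way that $\Theta(p,0)=p$ for all $p$.

\subsection*{The new systems}
A parameter in $K\times K_1$ determines $b$ and $W$. We define the new coefficient $\tb$ by
\begin{gather*}
\tb\big(t,x,\Theta(p,W(t,x))\big)=b(t,x,p)+B(t,x,p),\qquad\text{where}\\
B(t,x,p)=\Delta_x\big[\Theta(p,W(t,x))\big]=\Theta_w\Delta W+\Theta_{ww}[\nabla W,\nabla W].
\end{gather*}
The function $B$ vanishes for $x\notin\Omega$, and \eqref{eq:W} implies
\begin{equation}\label{eq:B}
|B|+|B_t|+|B_p|+|B_{pp}|\le C\omega_2+o(1),\qquad|\nabla_xB_p|\le C\omega_3+o(1).
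\end{equation}
We choose small radii $r=r_k\to0$ such that $\max_{j\le k}\|e_j\|_2\sum_i\|h_i\|_{L^2(\Omega)}\to0$. With the forces $G_k$ belonging to $\lambda$, this ensures
\begin{equation}\label{eq:rk}
\|G_k(w)\|_2\,\big(\|W\|_2+\|\partial_tW\|_2\big)\to0\qquad\text{uniformly in $w$, $t$ and $a$}.
\end{equation}
The system $\fF_k$ consists of the force $G+G_k$, the friction $1/k$, the coefficients $\tb$ indexed by $K\times K_1$, and the map $(\Gamma,\Gamma_1)$. If the bumps are removed from its solutions, one almost obtains solutions of $\fF$.

\begin{lemma}\label{lem:homog}
Let $u^k\in S(\fF_k)$, and define $v^k\in Z_c$ by $u^k=\Theta(v^k,W)$, where $W$ belongs to $r_k$ and $\Gamma_1(u^k)$. Then there is a map $v\in S$ such that $u^k\wto v$ and $\|v^k-v\|_X\to0$ along a subsequence.
\end{lemma}

\begin{proof}
1) By \eqref{eq:B}, the functions $\tb(u^k)$, $\tb_t(u^k)$ and $\tb_p(u^k)$ are bounded in $L^\infty(I;L^2)$. Recall that $(G_k(w),w)\le0$ and $\|G_k(w)\|_1\le\lambda$. As in Step 1) of the proof of Lemma~\ref{lem:exist}, we thus find a subsequence with $u^k\wto v$. The map $v^k$ is a fixed smooth function of $(u^k,W)$, and $W$ is bounded in $X$ and in $L^\infty$. So $(v^k)$ is bounded as well. Since $u^k-v^k\to0$ in $C^1(I;L^1)$, we also have $v^k\wto v$. The parameters of $u^k$ tend to $(\Gamma(v),\Gamma_1(v))$. As before, exchanging $b^{\Gamma(u^k)}$ and $b^{\Gamma(v)}$ only causes errors $o(1)$, and we denote both by $b$. The symbols $\cA$ and $\cP$ refer to $(b,G)$, and $\mu$ is defined as in Lemma~\ref{lem:compact}.

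All remaining errors will be dominated by
\[
\nu_k=\omega_0\big(|Dv^k|+|\nabla v^k|^2\big)+\omega_1|\nabla v^k|.
\]
Uniformly in time, $\nu_k$ is bounded in $L^2$ and tends to $0$ in $L^1$, hence also in $L^{4/3}$ and weakly in $L^2$. Let $t_k\to t$ and split $v^k(t_k)=v(t)+(v^k(t_k)-v(t))$, and likewise for the time derivative. The contribution of $v(t)$ to $\nu_k(t_k)$ tends to $0$ in $L^2$ by \eqref{eq:omega}. To the other part we apply \eqref{eq:GN} and \eqref{eq:hardy}, and get
\begin{equation}\label{eq:nu}
\|\nu_k(t_k)\|_2\le C_0\|Dv^k(t_k)-Dv(t)\|_2+o(1).
\end{equation}
The same splitting, $\nu_k\wto0$ and \eqref{eq:nu} show that
\begin{equation}\label{eq:nu2}
\limsup_k\int_{\R^n}\big(|Dv^k|+|\nabla v^k|^2+\nu_k\big)\,\nu_k\,dx\le C\mu\qquad\text{at each time}.
\end{equation}

2) For each $t$ and each map $\bar v:\R^n\to N$ with $\Delta\bar v\in L^2$, the definition of $\tb$ gives
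\begin{equation}\label{eq:ident}
\begin{split}
\Delta_{\tb}\,\Theta(\bar v,W)&=\Delta_b\bar v+Q(t,\bar v),\qquad\text{where}\\
Q(t,\bar v)&=(\Theta_p-\mathrm{Id})\Delta\bar v+\Theta_{pp}[\nabla\bar v,\nabla\bar v]+2\Theta_{pw}[\nabla\bar v,\nabla W],
\end{split}
\end{equation}
and the derivatives of $\Theta$ are evaluated at $(\bar v,W)$. Note that $\Theta_p-\mathrm{Id}$, $\Theta_{pp}$ and $\Theta_{ppp}$ are bounded by $C_0|W|$. Moreover, $\partial_tu^k=\Theta_p\partial_tv^k+\Theta_w\partial_tW$. In the pointwise estimates of this proof, $o(1)$ stands for functions tending to $0$ in $L^\infty(I;L^2)$, such as $\omega_0$, $\omega_1$ and $\omega_0|\nabla v^k|$. From \eqref{eq:W} we deduce
\begin{equation}\label{eq:Q}
|\partial_tu^k-\partial_tv^k|+|\Delta_{\tb}u^k-\Delta_bv^k|\le C_0\tau\nu_k+o(1).
\end{equation}

3) We verify \eqref{eq:Ca}. Let $\phi\in\cD$ and $\xi=P(v^k)\phi$. Then $\psi=\Theta_p\xi$ is a test field along $u^k$. Differentiating \eqref{eq:ident} at $\bar v=v^k(t)$ in the direction $\xi$, we see that the difference of $\Delta\psi-\tb_p(u^k)\psi$ and $\Delta\xi-b_p(v^k)\xi$ equals
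\begin{align*}
&(\Theta_p-\mathrm{Id})\Delta\xi+\Theta_{pp}[\xi,\Delta v^k]+2\Theta_{pp}[\nabla\xi,\nabla v^k]+\Theta_{ppp}[\xi,\nabla v^k,\nabla v^k]\\
&\qquad+2\Theta_{pw}[\nabla\xi,\nabla W]+2\Theta_{ppw}[\xi,\nabla v^k,\nabla W].
\end{align*}
This expression and $\partial_t\psi-\partial_t\xi$ are bounded by $C|\phi|\nu_k+o(1)$. We also have
\[
|D\xi|\le C|\phi|\big(|Dv^k|+|\nabla v^k|^2\big)+C|\nabla\phi||\nabla v^k|+|D\phi|,
\]
where the last two terms are bounded in $L^4$, so that their products with $\nu_k$ tend to $0$ in $L^1$. Let $\tilde\cA$ be the form belonging to $(\tb,G)$. Estimates \eqref{eq:Q} and \eqref{eq:nu2} and Fatou's lemma lead to
\[
\limsup_k|\tilde\cA(u^k;\psi)-\cA(v^k;\xi)|\le C\int_I\mu\|\phi\|_\infty\,dt.
\]
On the other hand, $|\psi-\xi|\le C|W||\phi|$. Inequality \eqref{eq:S1} for $u^k$ and \eqref{eq:rk} thus give
\[
|\tilde\cA(u^k;\psi)|\le\int_I\big(|(G_k(\partial_tu^k),\psi)|+\tfrac1k\|\psi\|_\infty\big)\,dt\le\lambda\int_I\|\phi\|_\infty\,dt+o(1).
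\]
Hence \eqref{eq:Ca} holds.

4) We verify \eqref{eq:Cb}. Let $t_k\to t$. By \eqref{eq:Q} and \eqref{eq:nu}, the difference of the pairs $(\partial_tu^k,\Delta_{\tb}u^k)(t_k)$ and $(\partial_tv,\Delta_bv)(t)$ tends to $0$ weakly, and its norm is at least $(1-C_0\tau)\|Dv^k(t_k)-Dv(t)\|_2-o(1)$. The second smallness condition on $\tau$ is that $C_0\tau\le\frac14$ here. Then
\begin{equation}\label{eq:coerc}
E_{\tb}[u^k](t_k)\ge E_b[v](t)+\tfrac14\|Dv^k(t_k)-Dv(t)\|_2^2-o(1).
\end{equation}

It remains to control the term with $\tb_t$ in \eqref{eq:S2}. To this end we use the field $\psi_0=\Theta_w\partial_tW$, which is tangent along $u^k$, uniformly bounded, and tends to $0$ in $C(I;L^2)$. We differentiate \eqref{eq:ident} in $t$ for fixed $\bar v$ and then put $\bar v=v^k(t)$. This yields
\[
\Delta\psi_0-\tb_p(u^k)\psi_0-\tb_t(u^k)=-b_t(v^k)+Q_t(t,v^k).
\]
By \eqref{eq:W}, we have $|Q_t(t,v^k)|+|\partial_t\psi_0|\le C\nu_k+o(1)$. Inequality \eqref{eq:bdry} for $u^k$ with $\kappa=1/k$, together with \eqref{eq:rk}, shows
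\[
\int_0^{t_k}\big(\Delta_{\tb}u^k,\Delta\psi_0-\tb_p(u^k)\psi_0\big)\,ds=\int_0^{t_k}(\partial_tu^k,\partial_t\psi_0)\,ds+o(1).
\]
Combining these facts with \eqref{eq:Q} and \eqref{eq:nu2}, we arrive at
\[
\limsup_k\int_0^{t_k}\big((G(\partial_tu^k),\partial_tu^k)-(\Delta_{\tb}u^k,\tb_t(u^k))\big)\,ds\le\int_0^t(\cP[v]+C\mu)\,ds.
\]
We insert this bound, \eqref{eq:coerc} and \eqref{eq:fric} into the energy inequality \eqref{eq:S2} for $u^k$. The result is \eqref{eq:Cb}, which includes the integrability of $\|\partial_tv\|_\infty$ since $\lambda>0$. Lemma~\ref{lem:compact} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Take $u^k$, $v^k$ and $v$ as in Lemma~\ref{lem:homog}, and times $t_k\to t$. Functions indexed by $k$ are evaluated at $t_k$, whereas $v$ and $y_i=y_i^{\Gamma_1(v)}$ are evaluated at $t$. Let $R_k$ be the residual of $u^k$ in the system $\fF_k$. We claim that
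\begin{gather}
\limsup_k\int_{\R^n}\Phi(R_k)\,dx\le\theta\delta+C_0(\lambda+\eta),\label{eq:claim1}\\
\limsup_k\big(\|u^k-v\|_2^2+\|Du^k-Dv\|_2^2+|E[u^k]-E[v]|\big)\le C_0(\delta+\eta).\label{eq:claim2}
\end{gather}
The proposition then follows with a larger $C_0$. Indeed, otherwise for each large $k$ some $u^k\in S(\fF_k)$ would violate the bound in \eqref{eq:step1}, or would violate \eqref{eq:step2} for all $v\in S$. Taking for $t_k$ the times at which the respective maxima are attained, we would contradict the claim.

1) We have $v^k-v\to0$ in $H^2$ and $\partial_tv^k\to\partial_tv$ in $L^2$. Hence $\nabla v^k\to\nabla v$ in $L^4$, and $\nu_k\to0$ in $L^2$ by \eqref{eq:nu}. Clearly, $\|u^k-v\|_2\to0$. By \eqref{eq:Q}, the difference $Du^k-Dv$ is equal to $(0,B(v^k))$ up to a null sequence in $L^2$. It tends to $0$ weakly because of \eqref{eq:B}, and so
\[
E[u^k]-E[v]=\tfrac12\|B(v^k)\|_2^2+o(1).
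\]
Again up to a null sequence in $L^2$, the function $|B|\le C_0(|\Delta W|+|\nabla W|^2)$ is bounded by $C_0|y_i(z)|\omega_2$ on the balls $B(z,2\varrho)$ with $z\in\Lambda_i$, and by $0$ elsewhere. The integral of $\omega_2^2$ over such a ball is at most $C_0r^{n-4}=C_0md^n$. Passing to the limit in the Riemann sums and using \eqref{eq:design}, we obtain
\[
\limsup_k\|B(v^k)\|_2^2\le C_0m\sum\nolimits_i\|y_i\|_2^2\le C_0(2\delta+\eta).
\]
This proves \eqref{eq:claim2}.

2) By definition,
\[
R_k=P(u^k)\big(\Delta(b(v^k))+\Delta(B(v^k))+(G+G_k)(\partial_tu^k)\big)+\tb_p(u^k)^*\Delta_{\tb}u^k,
\]
where $\tb_p(u^k)=(b_p+B_p)(v^k)\circ(\Theta_p|_{T_{v^k}N})^{-1}$. The function $\Delta_{\tb}u^k$ tends to $\Delta_bv$ in $L^2$, and
\[
\Delta(B(v^k))=(\Delta_xB)(v^k)+2\nabla_xB_p\nabla v^k+B_p\Delta v^k+B_{pp}[\nabla v^k,\nabla v^k].
\]
By \eqref{eq:B}, \eqref{eq:omega} and the strong convergence of $v^k$, all terms of $R_k$ containing a $p$-derivative of $B$ tend to $0$ in $L^1$. Since $W\to0$ in measure, we conclude that
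\begin{equation}\label{eq:Rk}
\begin{split}
R_k&=F_k+R[v]+P(u^k)G_k(\partial_tu^k)+o(1)\quad\text{in }L^1,\qquad\text{where}\\
F_k&=P(u^k)\,\Delta_x^2\big[\Theta(p,W)\big]\big|_{p=v^k}.
\end{split}
\end{equation}
The chain rule, \eqref{eq:h}, \eqref{eq:omega} and \eqref{eq:W} give, up to a null sequence in $L^1$,
\[
F_k=-mP(v)\sum\nolimits_iy_i+O\Big(\omega_2^2+\sum\nolimits_i\sigma_i\Big)\quad\text{on }\Omega,
\]
and $F_k=0$ outside of $\Omega$. Here we used $\Theta_w(p,0)=P(p)$.

Fix $\ell\ge1$ and consider the cores $\cC=\Omega\cap\bigcup_{z\in\Lambda}B(z,\ell r)$. For fixed $\ell$, the ratio $|\cC|/r^4$ is bounded. The integral of $\omega_2^2+\sum_i\sigma_i$ over $\Omega\setminus\cC$ is at most $C/\ell$, with $C$ independent of $\ell$. Outside of $\cC$, the terms $F_k$ and $R[v]$ thus almost cancel by \eqref{eq:design}, whereas $\int_{\cC}|R[v]|\to0$. Since $\Phi$ is $2$-Lipschitz on the fibres, \eqref{eq:Rk} implies
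\begin{equation}\label{eq:outer}
\limsup_k\int_{\R^n}\Phi(R_k)\,dx\le\limsup_k\int_{\cC}\Phi(F_k)\,dx+2\lambda+4\eta+C/\ell.
\end{equation}

3) It remains to treat the cores. Uniformly in $z\in\Lambda_i$, the function $W(z+r\,\cdot\,)-y_i(z)H$ tends to $0$ in $C^4(\overline{B(0,\ell)})$. Setting $\Psi=\Phi\circ F$, we therefore have
\[
r^4\Phi(F_k(x))=\Psi\big(v^k(x),y_i(z),(x-z)/r\big)+o(1)\qquad\text{uniformly for }x\in B(z,\ell r).
\]
We extend $\Psi$ to a bounded and uniformly continuous function of $p\in\R^L$, $|w|\le1$ and $|y|\le\ell$. If $v^k$ is replaced by a smooth function $\bar v:\R^n\to\R^L$, then the relation $r^{n-4}=md^n$ turns the integral over $\cC$ into Riemann sums which converge to
\[
m\sum\nolimits_i\int_\Omega\int_{B(0,\ell)}\Psi(\bar v(x),y_i(x),y)\,dy\,dx.
\]
To estimate the error of this replacement, take a cut-off function $0\le\chi_1\le1$ which equals $1$ on $\Omega$ and is supported in $2\Omega$. The functions $\ph_k=\chi_1|v^k-\bar v|^2$ converge in $H^2$. As in \eqref{eq:omega}, $\Delta h_i$ tends to $0$ weakly in $L^2(2\Omega)$. So \eqref{eq:h} yields
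\[
\int\ph_k\sigma_i\,dx=\int(\Delta\ph_k\,\Delta h_i+m\ph_k)\,dx+o(1)\longrightarrow m\int\chi_1|v-\bar v|^2\,dx.
\]
On $\cC$ the function $r^4\sum_i\sigma_i$ has a positive lower bound depending only on $\ell$ and $n$. It follows that
\[
\limsup_kr^{-4}\int_{\cC}|v^k-\bar v|^2\,dx\le C(\ell)\,\|v-\bar v\|_{L^2(2\Omega)}^2.
\]
We let $\bar v\to v$ in $L^2(2\Omega)$. Since $\Psi$ is bounded and uniformly continuous, we obtain
\[
\limsup_k\int_{\cC}\Phi(F_k)\,dx\le m\sum\nolimits_i\int_\Omega c(v,y_i)\,dx\le\theta\delta+C_0\eta
\]
from \eqref{eq:design}. Inserting this into \eqref{eq:outer} and letting $\ell\to\infty$, we get \eqref{eq:claim1}.
\end{proof}

\section{Existence of a global weak solution}\label{sec:global}
We iterate Proposition~\ref{prop:step} on a bounded time interval and then concatenate the resulting solutions.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
1) Let $I=[0,T]$ and $\lambda>0$. We start from the system $\fF_0$ with $b=0$, $G=0$ and friction $\lambda$, whose error is $0$. Given $\fF_j$, Proposition~\ref{prop:step} with $\eta=2^{-j-1}\lambda$ provides $\fF_{j+1}$. The frictions and the errors then satisfy
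\[
\lambda_j\le2^{-j}\lambda,\qquad\delta_{j+1}\le\theta\delta_j+C_02^{-j}\lambda.
\]
Hence $\delta_j\le C_0\lambda\theta_1^j$ for a fixed $\theta_1\in(\max\{\theta,\frac12\},1)$. Choose any $u^j\in S(\fF_j)$, using Lemma~\ref{lem:exist}. By \eqref{eq:step2}, all $u^i$ with $i\ge j$ have distance at most $C_0\sqrt\lambda\,\theta_1^{j/2}$ from the compact set $S(\fF_j)$. The sequence is thus totally bounded in $u_0+X$, and a subsequence converges to some $u\in Z_c$ with $\partial_tu(0)=u_1$.

For $\phi\in\cD$, formulas \eqref{eq:res} and \eqref{eq:S1} show
\[
\Big|\int_I\big(-(\partial_tu^j,\partial_t(P(u^j)\phi))+(\Delta u^j,\Delta(P(u^j)\phi))\big)\,dt\Big|\le(2\delta_j+\lambda_j)\int_I\|\phi\|_\infty\,dt.
\]
Along the subsequence, $P(u^j)\phi$ tends to $P(u)\phi$ in $X$, and we can pass to the limit. By Lemma~\ref{lem:balance}(1), the map $u$ satisfies \eqref{eq:bdry} with $b=0$, $G=0$ and $\kappa=0$. In particular, it is a weak solution on $(0,T)$.

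We also sum the energy differences in \eqref{eq:step2} and use the compactness of $S(\fF_0)$. This gives a solution $w$ of $(0,0,\lambda)$ with $|E[u]-E[w]|\le C_*\lambda$ on $I$, where $C_*\geq1$ depends only on $n$ and $N$. By \eqref{eq:S2},
\begin{equation}\label{eq:excess}
E[u](t)\le E_0+\lambda\Big(C_*-\int_0^t\|\partial_tw\|_\infty\,ds\Big)\qquad\text{for all }t\in I.
\end{equation}

2) Let $T=\ep$. For given data we distinguish two cases.

(A) There are $\lambda_k\to0$ and solutions $w^k$ of $(0,0,\lambda_k)$ with $\int_I\|\partial_tw^k\|_\infty\,dt\le C_*+1$. As in Step 1) of the proof of Lemma~\ref{lem:exist}, a subsequence satisfies $w^k\wto v$, and \eqref{eq:Ca} and \eqref{eq:Cb} hold with $\lambda=0$ and $C=0$. Fatou's lemma shows that $\|\partial_tv\|_\infty$ is integrable. By Lemmas~\ref{lem:compact} and \ref{lem:balance}, the map $v\in Z_c$ is a weak solution on $(0,T)$ with the given data and constant energy.

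(B) Otherwise, for all sufficiently small $\lambda$ every solution $w$ of $(0,0,\lambda)$ fulfills $\int_I\|\partial_tw\|_\infty\,dt>C_*+1$. We take such a $\lambda\le\ep/C_*$. By \eqref{eq:excess}, the weak solution from Step 1) satisfies $E[u]\le E_0+\ep$ on $I$ and $E[u](T)\le E_0-\lambda$.

3) We apply Step 2) successively on the intervals $[j\ep,(j+1)\ep]$, $j\ge0$, taking the final values on one interval as the data for the next one. As long as case (A) occurs, the energy is equal to $E_0$. If it always occurs, then $J_+$ can be chosen arbitrarily. If not, let $J_+$ be the interior of the first interval on which (B) occurs. At its right end point, the energy is at most $E_0-\lambda$ for some $\lambda>0$. On the $i$-th subsequent interval we simply use Step 1) with the friction $2^{-i}\lambda/C_*$. By \eqref{eq:excess}, the energy never exceeds $E_0$ again.

Negative times are treated in the same way, starting from $(u_0,-u_1)$ and reversing time. Since $u$ and $\partial_tu$ match at the junctions, the difference $u-u_0$ belongs to $C(\R;H^2)\cap C^1(\R;L^2)$. For a test field on $\R\times\R^n$, we add the identities \eqref{eq:bdry} over the finitely many intervals that meet its support. The boundary terms cancel, and so $u$ is a global weak solution of \eqref{eq:main}.
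\end{proof}

\end{document}
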